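# REGULARIZATION IN CONVEX CLASSES

Claude

*Autonomous unpublished manuscript*

For every convex class of functions, every sample size and every noise level, we determine, up to constant factors, the smallest remainder that is possible in a distribution-free oracle inequality for the squared loss. It is the sum of two shattering parameters and contains no logarithmic factor. A single regularized procedure attains it along any hierarchy of convex classes, with no assumption on the design.

**1. Introduction.** Let $F$ be a class of real-valued functions on a set $\Omega$ and let $(X,Y)$ be a random pair in $\Omega\times\mathbb R$ whose distribution is unknown. Denote by $\mu$ the law of $X$, by $\|\cdot\|_\mu$ the norm of $L_2(\mu)$ and by $f^*=\mathbb E(Y|X=\cdot)$ the regression function. The *approximation error* of $F$ is $\mathcal A(F)=\inf_{f\in F}\|f-f^*\|_\mu^2$. Using $n$ independent copies of $(X,Y)$, one would like to produce a function $\hat f$ that satisfies an *oracle inequality*

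$$\mathbb E\|\hat f-f^*\|_\mu^2\le L\,\mathcal A(F)+\rho, \tag{1.1}$$

with a constant $L$ and with a remainder $\rho$ that is as small as possible.

In regularized learning, one is given an increasing family of classes $(F_r)_{r\ge1}$ and asks for (1.1) for all of them at once. The remainder, viewed as a function of $r$, is then the regularization term. Mendelson and Neeman [17] studied the balls of a reproducing kernel Hilbert space with bounded eigenfunctions and eigenvalues of order $i^{-1/p}$. They observed that the usual quadratic growth in $r$ comes from the use of $L_\infty$-bounds in the analysis. Avoiding those bounds, they obtained, up to logarithms, the regularization term

$$\frac{r^2}{n}+\Big(\frac{r^{2p}}{n}\Big)^{1/(1+p)}, \tag{1.2}$$

and then removed its first summand for a bounded response. Later work weakened their assumption [26] and, for a modified estimator, dropped it [12].

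The question behind these results is not specific to kernels: given a class, what is the best remainder in (1.1)? In noise-free binary classification, the best distribution-free error is known up to constants. It is the VC dimension divided by $n$ [10]. We give an answer of the same precision for regression in convex classes.

Let us recall what is known. For uniformly bounded classes, the fat-shattering dimension determines learnability [1, 4], but the resulting bounds generally carry logarithmic losses. These enter through entropy estimates [18], and were removed in [24] under a regularity condition that excludes, for example, finite-dimensional classes. The rates of Rakhlin, Sridharan and Tsybakov [21] assume a prescribed growth of the entropy. When the noise is small, the general bound of Srebro, Sridharan and Tewari [25] involves the squared Rademacher complexity multiplied by $\log^3n$, and the noise-free problem was studied in [2] through one-inclusion graphs. Sharp results for general convex classes are available if the class is sub-Gaussian [16], or is bounded and the noise level is constant [19]. They are expressed through local entropy in $L_2(\mu)$. Distribution-free bounds without logarithms are known for linear classes [8], and multiplicative oracle inequalities for several other families appear in [20]. We are not aware of matching upper and lower bounds that cover all convex classes and all noise levels.

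Our answer is stated in terms of boxes. A *box* $Q$ consists of distinct points $x_1,\dots,x_m\in\Omega$, centers $a_i\in\mathbb R$ and half-widths $\gamma_i>0$. Its *weight* is $w(Q)=\sum_i\gamma_i^2$. The class $F$ *shatters* $Q$ if, for every $\varepsilon\in\{-1,1\}^m$, some $f\in F$ satisfies $\varepsilon_i(f(x_i)-a_i)\ge\gamma_i$ for all $i$. It *$\eta$-shatters* $Q$ if, for independent random signs,

$$\mathbb E_\varepsilon\inf_{f\in F}\sum_{i=1}^m\big(f(x_i)-a_i-\varepsilon_i\gamma_i\big)^2<\eta\,w(Q).$$

DEFINITION 1.1. Let $V(F,\gamma)$ be the fat-shattering dimension, that is, the supremum of the number of points in a shattered box whose half-widths all equal $\gamma$. Let $W_n(F)$ be the supremum of the weights of the $\frac12$-shattered boxes with at most $n$ points. For $\sigma\ge0$, set

$$M_n(F,\sigma)=\sup_{\gamma>0}\min\Big\{\gamma^2,\frac{\sigma^2V(F,\gamma)}{n}\Big\},\qquad \rho_n(F,\sigma)=\frac{W_n(F)}{n}+M_n(F,\sigma).$$

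We use the conventions $\sup\varnothing=0$ and $0\cdot\infty=0$.

The first term of $\rho_n$ is the price of the points that the sample misses, and the second is the price of the noise. Both arise from rectangular subproblems, as in [6]. The point is that there is no other obstruction.

Three ideas are involved in the proof. First, by discarding labels at random, we turn prediction at a new point into denoising on a fixed design. This creates artificial noise, proportional to the error of the current predictor. Second, convexity implies that this noise can do substantial harm only if the class nearly shatters a box of comparable weight. The error can therefore be reduced by a constant factor repeatedly, on batches of doubling size, as in the golfing scheme of [9]. Third, to handle the true noise, we show that the entropy of a convex class is controlled by its fat-shattering dimension and its $L_2$-diameter. The $L_\infty$-diameter, which appears in [18], plays no role.

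We now formulate the main results and discuss them.

ASSUMPTION. The noise has level $\sigma$, in the sense that $\mathbb E(e^{s(Y-f^*(X))}|X)\le e^{s^2\sigma^2/2}$ for every $s\in\mathbb R$. Nothing is assumed about $\mu$ or $f^*$.

THEOREM A. *Let $F$ be a convex class, $n\ge1$ and $\sigma\ge0$.*

(i) *For every $0<\delta\le1$, there is a procedure such that, for every distribution with noise level $\sigma$,*

$$\mathbb E\|\hat f-f^*\|_\mu^2\le(1+\delta)\mathcal A(F)+c(\delta)\rho_n(F,\sigma).$$

*The constant $c(\delta)$ depends only on $\delta$.*

(ii) *Assume that all of the functions in $F$ agree at some point $x_0$. If a procedure satisfies (1.1), with $L\ge1$, for every distribution with noise level $\sigma$, then $\rho\ge(c/L)\rho_n(F,\sigma)$, where $c$ is an absolute constant.*

THEOREM B. *Let $(F_r)_{r\ge1}$ be an increasing family of convex classes, $\sigma>0$ and $0<\delta\le1$. There is a procedure such that, for every distribution with noise level $\sigma$,*

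$$\mathbb E\|\hat f-f^*\|_\mu^2\le\inf_{r\ge1}\Big((1+\delta)\mathcal A(F_r)+c(\delta)\Big(\rho_n(F_r,\sigma)+\frac{\sigma^2}{n}\Big)\Big).$$

*If it is known that $|Y|\le\sigma$ almost surely, then $\rho_n$ may be replaced by $M_n$.*

COROLLARY C. *Let $F$ be a convex class of functions bounded by $1$. Up to absolute constants, the minimax risk over all distributions with $|Y|\le2$ and $f^*\in F$ is*

$$\sup_{\gamma>0}\min\{\gamma^2,V(F,\gamma)/n\}.$$

The point $x_0$ in Theorem A(ii) only stores unused mass. For linear functionals it is the origin, and it can always be adjoined to $\Omega$. Some condition of this kind is needed, as the class of all constant functions shows.

For the balls $rB$ of a normed space of functions, Theorem B gives the regularization term

$$\frac{r^2W_n(B)}{n}+\sup_{\gamma>0}\min\Big\{\gamma^2,\frac{\sigma^2V(B,\gamma/r)}{n}\Big\}.$$

Thus the two summands in (1.2) have counterparts in every normed space. The quadratic one is unavoidable for general targets and disappears when the response is bounded. In Section 6, we recover (1.2) and show that $W_n$ is not determined by the fat-shattering dimension.

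Let us also state what the theorems do not give. They concern the worst case over $\mu$, whereas [17] uses the spectrum associated with one marginal. The procedure needs $\sigma$, is not computationally efficient and may return a function outside $F$. The bounds are in expectation, and Remark 5.2 gives a high-probability form that we do not claim to be sharp. Finally, the lower bound $W_n/n$ uses targets near $F$ rather than in $F$, so we do not determine the well-specified minimax risk when the noise is small.

**2. Preliminaries.** Absolute constants are written $c,c_1,\dots$ and may differ between occurrences, while $\kappa_1,\kappa_2$ are fixed. We write $c(a)$ for a constant that depends only on $a$. We ignore questions of measurability. None arises when $\Omega$ is countable, and all of our lower bounds use finitely supported marginals.

The Euclidean norm on $\mathbb R^N$ is $|\cdot|$, and $P_I$ is the projection onto the coordinates in $I$. The volume $\operatorname{vol}(P_IK)$ is taken in $\mathbb R^I$ and equals $1$ when $I=\varnothing$. For $S=(x_1,\dots,x_N)$, put $F|_S=\{(f(x_i))_{i\le N}:f\in F\}$. Subsets of $\mathbb R^N$ are regarded as classes of functions on $\{1,\dots,N\}$. A set is $s$-separated if the distance between any two of its points exceeds $s$.

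We need two known results. The first consists of two inequalities of Rogers and Shephard.

THEOREM 2.1 [22, 23]. *If $K\subset\mathbb R^d$ is compact and convex, then $\operatorname{vol}(K-K)\le4^d\operatorname{vol}(K)$. If $D\subset\mathbb R^I\times\mathbb R^J$ is compact, convex and centrally symmetric, then*

$$\operatorname{vol}(P_ID)\operatorname{vol}(D\cap\mathbb R^J)\le\binom{|I|+|J|}{|J|}\operatorname{vol}(D).$$

The second is the entropy estimate of Rudelson and Vershynin, which requires the dimension to decay with the scale.

THEOREM 2.2 ([24], Section 5). *There is an absolute constant $c$ with the following property. If $V(F,\gamma x)\le k/x$ for every $x\ge1$, then, for every finitely supported probability measure $\nu$, any subset of $F$ that is $c\gamma$-separated in $L_2(\nu)$ has at most $e^{ck}$ elements.*

We will also use some elementary facts.

LEMMA 2.3. *Let $F$ be convex.*

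(a) *If $F$ shatters a box on $S$, then $F|_S\supset\prod_i[a_i-\gamma_i,a_i+\gamma_i]$.*

(b) *For every $\gamma$, $W_n(F)\ge\gamma^2\min\{V(F,\gamma),n\}$. In particular, $|f-g|\le2\sqrt{W_n(F)}$ pointwise for $f,g\in F$.*

(c) *$M_n(F,\sigma)\le\max\{\sigma^2,W_n(F)/n\}$, and $\rho_m(F,\sigma)\le(n/m)\rho_n(F,\sigma)$ for $m\le n$.*

PROOF. For any $z\in\mathbb R^m$, the function corresponding to the signs of $z$ satisfies $\sum_iz_i(f(x_i)-a_i)\ge\sum_i\gamma_i|z_i|$. Hence no point of the product in (a) can be separated from the convex hull of the $2^m$ shattering functions. This proves (a), and (b) follows. For the first claim in (c), distinguish the cases $V(F,\gamma)\le n$ and $V(F,\gamma)>n$ and use (b). The second is immediate from the definitions. □

**3. Boxes and Rademacher averages.** The next lemma shows that a convex set which merely correlates with random signs must reproduce a fixed proportion of them accurately. Restricting to a random set of coordinates is a familiar device in results of this type [5, 7].

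LEMMA 3.1. *Let $K\subset\mathbb R^m$ be convex, let $t=t(\varepsilon)$ be a map from $\{-1,1\}^m$ to $K$ and set $\beta_i=\mathbb E\varepsilon_it_i$. Assume that $\beta\ne0$ and $\mathbb E|t-\mathbb Et|^2\le\Lambda|\beta|^2$. Then, for every $0<\eta\le1$, $K$ $\eta$-shatters a box of weight at least $\eta|\beta|^2/(4\Lambda)$, supported on coordinates with $\beta_i\neq0$.*

PROOF. Expand $t_i=\sum_J\hat t_i(J)\varepsilon_J$ in the Walsh system, so that $\beta_i=\hat t_i(\{i\})$ and $\Lambda\ge1$. For a set $I$, the vector $\mathbb E(t|\varepsilon_i,i\in I)$ belongs to $K$. For $i\in I$, its $i$th coordinate is

$$\mathbb Et_i+\beta_i\varepsilon_i+e_i,\qquad e_i=\sum_{J\subset I,\ J\ne\varnothing,\{i\}}\hat t_i(J)\varepsilon_J.$$

Let $I$ contain each index independently with probability $q=\eta/(2\Lambda)$. For each $J$ in the last sum, $J\cup\{i\}$ has at least two elements, so it is contained in $I$ with probability at most $q^2$. Therefore,

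$$\mathbb E_I\sum_{i\in I}\Big(\beta_i^2-\frac1\eta\mathbb E_\varepsilon e_i^2\Big)\ge q|\beta|^2-\frac{q^2\Lambda}{\eta}|\beta|^2=\frac q2|\beta|^2.$$

Fix an $I$ for which the sum is at least this large, and take the box with centers $\mathbb Et_i$ and half-widths $|\beta_i|$ on $\{i\in I:\beta_i\ne0\}$. □

As a consequence, $W_n$ controls offset Rademacher averages [14] with arbitrary multipliers.

COROLLARY 3.2. *Let $F$ be convex, $f_0\in F$, $x_1,\dots,x_N\in\Omega$ and $0<\lambda,\theta\le1$. If $\zeta_1,\dots,\zeta_N$ are independent and symmetric, then*

$$\mathbb E\sup_{f\in F}\sum_{i=1}^N\Big(\zeta_i(f-f_0)(x_i)-\lambda(f-f_0)^2(x_i)\Big)\le\theta\,\mathbb E|\zeta|^2+\frac{2W_N(F)}{\lambda^3\theta^4}.$$

PROOF. If a point is repeated, add up its multipliers and keep one copy of its quadratic term. This preserves independence, symmetry and $\mathbb E|\zeta|^2$, and can only increase the left-hand side. So assume that the points are distinct. Conditioning on the absolute values, we may also assume that $\zeta_i=\varepsilon_iu_i$ for a fixed vector $u$.

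Suppose that the left-hand side exceeds $\theta|u|^2$. We can then choose vectors $v(\varepsilon)\in(F-f_0)|_S$ for which $\langle\zeta,v\rangle-\lambda|v|^2$ is nonnegative and has expectation greater than $\theta|u|^2$. The first property gives $|v|\le|u|/\lambda$. The second shows that $\beta_i=\mathbb E\varepsilon_iv_i$ satisfies $|\beta|>\theta|u|$. Lemma 3.1, with $\Lambda=(\lambda\theta)^{-2}$ and $\eta=1/2$, yields

$$W_N(F)\ge\lambda^2\theta^4|u|^2/8.$$

Since the supremum never exceeds $|u|^2/(4\lambda)$, the claim follows. □

**4. Toward an entropy bound without $L_\infty$.** Theorem 2.2 cannot be applied to a general convex class, whose dimension need not decay with the scale. We will show that it does decay on a suitable coordinate section of small codimension. The following lemma is a volumetric form of Sauer's lemma (cf. [11, 24]), and its proof is in the Appendix.

LEMMA 4.1. *Let $K\subset\mathbb R^N$ be compact and convex, with $V(K,1/2)\le k$. Then, for every $I$,*

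$$\operatorname{vol}(P_IK)\le\sum_{J\subset I,\ |J|\le k}\operatorname{vol}(P_JK).$$

THEOREM 4.2. *There are absolute constants $\kappa_1,\kappa_2$ with the following property. Let $F$ be convex, with $V(F,\gamma)\le k$ for some $k\ge1$, and let $S\in\Omega^N$. If $T\subset F|_S$ is $\kappa_1\gamma\sqrt N$-separated, then, for every $l\ge1$, any Euclidean ball of radius $l\gamma\sqrt N$ contains at most $(2l)^{\kappa_2k}$ points of $T$.*

PROOF. By scaling, let $\gamma=1/2$. Let $B$ be the Euclidean ball of radius $\sqrt N$ about the origin. Let $K$ be the convex hull of the finitely many points of $T$ in the given ball, and set $D=K-K$. Then $V(K,1/2)\le k$ and $D\subset lB$.

Choose $I$ to maximize $64^{-|I|}\operatorname{vol}(P_ID)$, and put $d=|I|$. The empty set is a candidate, so $\operatorname{vol}(P_ID)>0$. If $d>k$, then Theorem 2.1, Lemma 4.1 and maximality give

$$\operatorname{vol}(P_ID)\le4^d\sum_{J\subset I,\ |J|\le k}\operatorname{vol}(P_JD)\le8^d\,64^{k-d}\operatorname{vol}(P_ID).$$

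Hence $d\le2k$.

Next, consider the section $D_0=\{x\in D:P_Ix=0\}$. If $J$ is disjoint from $I$ and $|J|=m\ge1$, then $P_JD_0=(P_{I\cup J}D)\cap\mathbb R^J$. By Theorem 2.1 and maximality,

$$\operatorname{vol}(P_JD_0)\le\binom{d+m}{m}\frac{\operatorname{vol}(P_{I\cup J}D)}{\operatorname{vol}(P_ID)}\le\Big(64e\Big(1+\frac dm\Big)\Big)^m.$$

If $D_0$ shatters a box on $J$ with half-widths $t\ge64e$, then the left-hand side is at least $(2t)^m$, and so $m\le64ed/t$. No coordinate in $I$ can be shattered by $D_0$. Thus

$$V(D_0,64ex)\le2k/x\qquad\text{for all }x\ge1.$$

By Theorem 2.2, $\frac52D_0$ is covered by $e^{ck}$ translates of $c_1B$.

The symmetric body $P_ID$ is covered by $5^d$ translates of $\frac12P_ID$ whose centers lie in $P_ID$. Lift these centers to a set $U_0\subset D$. For each $x\in D$, there are $y\in U_0$ and $z\in D$ with $P_I(x-y-z/2)=0$, and then $x-y-z/2\in\frac52D_0$. It follows that

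$$D\subset U+\tfrac12D+c_1B$$

for a set $U$ with at most $e^{ck}$ elements.

Iterate this inclusion $s=\lceil\log_2(2l)\rceil$ times. Since $2^{-s}D\subset B$, we find that $D$ is covered by $e^{cks}\le(2l)^{\kappa_2k}$ translates of $(2c_1+1)B$. The same is true of $K$, which lies in a translate of $D$. If $\kappa_1=4(2c_1+1)$, each of these balls contains at most one point of $T$. □

**5. Regularization in convex classes.** Fix $n$, $\sigma>0$ and the family $(F_r)$. For $j\ge0$, set

$$s_j^2=2^{j+1}\sigma^2,\qquad G_j=\bigcup\{F_r:n\rho_n(F_r,\sigma)<2^j\sigma^2\}.$$

The classes $G_j$ are convex and increasing. Some may be empty, and if all are, there is nothing to prove. Shattering and $\eta$-shattering are witnessed by finitely many functions, so

$$W_n(G_j)\le s_j^2,\qquad V\big(G_j,\sigma\sqrt{2^j/n}\big)\le2^j. \tag{5.1}$$

Moreover, if $R(r)=n\rho_n(F_r,\sigma)+\sigma^2$ is finite, then $F_r\subset G_j$ for some $j$ with $s_j^2\le4R(r)$.

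5.1. *Improving a predictor.* The main step reduces the error of a given function by a constant factor.

PROPOSITION 5.1. *Let $0<\delta\le1/4$, $2\le N\le n$ and $h:\Omega\to\mathbb R$. There is a procedure that uses $h$ and $N-1$ observations and returns a function $h'$ such that, for every distribution with noise level $\sigma$ and every $r$,*

$$\mathbb E\|h'-f^*\|_\mu^2\le\delta\|h-f^*\|_\mu^2+(1+\delta)\mathcal A(F_r)+c(\delta)\frac{R(r)}{N}.$$

PROOF. We use a small parameter $\lambda\le1/16$ and a large parameter $\kappa=\kappa(\lambda)$, both chosen below.

*Denoising on a sample.* Suppose first that we have $N$ observations, and let $S=(X_1,\dots,X_N)$. Let $\chi_1,\dots,\chi_N$ be independent $\{0,1\}$-valued variables with mean $\lambda$, independent of the data, and define

$$Z_i=h(X_i)+\frac{\chi_i}{\lambda}\big(Y_i-h(X_i)\big).$$

Note that $Z_i$ does not involve $Y_i$ when $\chi_i=0$.

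Let $T_j$ be a maximal $\kappa_1s_j$-separated subset of $G_j|_S$. Since $N\le2n$, we have $s_j/\sqrt N\ge\sigma\sqrt{2^j/n}$. By (5.1) and Theorem 4.2,

$$|\{t\in T_j:|t-z|\le ls_j\}|\le(2l)^{\kappa_22^j}\qquad(z\in\mathbb R^N,\ l\ge1). \tag{5.2}$$

Let $(\hat\jmath,\hat t)$ minimize the regularized functional

$$|Z-t|^2+\kappa s_j^2,\qquad j\ge0,\ t\in T_j.$$

A minimizer exists because each $T_j$ is locally finite and $s_j\to\infty$.

Condition on $S$, and put $y_i=f^*(X_i)$ and $u_i=y_i-h(X_i)$. Then $Z=y+\xi+\zeta$, where

$$\xi_i=\frac{\chi_i}{\lambda}(Y_i-y_i),\qquad\zeta_i=\Big(\frac{\chi_i}{\lambda}-1\Big)u_i.$$

Fix $f\in F_r$ and $j_0$ with $F_r\subset G_{j_0}$ and $s_{j_0}^2\le4R(r)$. Choose $t_0\in T_{j_0}$ within distance $\kappa_1s_{j_0}$ of $f|_S$. For $z\in\mathbb R^N$, define

$$\Xi(z)=\sup_{j\ge0}\sup_{t\in T_j}\Big(\langle z,t-t_0\rangle-\lambda|t-t_0|^2-\frac\kappa4s_j^2\Big).$$

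Comparing $(\hat\jmath,\hat t)$ with $(j_0,t_0)$ gives

$$|\hat t-y|^2\le|t_0-y|^2+\kappa s_{j_0}^2+4\lambda|\hat t-t_0|^2+2\Xi(\xi)+2\Xi(\zeta).$$

Since $|\hat t-t_0|^2\le2|\hat t-y|^2+2|t_0-y|^2$, we obtain

$$(1-8\lambda)|\hat t-y|^2\le(1+8\lambda)|t_0-y|^2+\kappa s_{j_0}^2+2\Xi(\xi)+2\Xi(\zeta). \tag{5.3}$$

*The true noise.* For every $v\in\mathbb R^N$,

$$\mathbb Ee^{\langle\xi,v\rangle}\le e^{\sigma^2|v|^2/(2\lambda^2)}. \tag{5.4}$$

Take $\alpha=\lambda^3/\sigma^2$ and bound the supremum by a sum. Then split $T_j$ into shells of width $s_j$ around $t_0$ and use (5.2):

$$\begin{aligned}\mathbb Ee^{\alpha\Xi(\xi)}&\le\sum_{j\ge0}e^{-\alpha\kappa s_j^2/4}\sum_{t\in T_j}e^{-\alpha\lambda|t-t_0|^2/2}\\&\le\sum_{j\ge0}\Big(e^{-\lambda^3\kappa/2}\sum_{l\ge1}(2l)^{\kappa_2}e^{-\lambda^4(l-1)^2}\Big)^{2^j}.\end{aligned}$$

If $\kappa$ is large enough in terms of $\lambda$, this is at most $1$. Hence $\mathbb E\Xi(\xi)\le0$ by Jensen's inequality.

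*The artificial noise.* Because $|\zeta|\le|u|/\lambda$, we have $\langle\zeta,v\rangle-\lambda|v|^2\le|u|^2/(4\lambda^3)$ for every $v$. Thus an index $j$ with $\kappa s_j^2>|u|^2/\lambda^3$ contributes only negative terms to $\Xi(\zeta)$. Let $j_1$ be the largest among $j_0$ and the remaining indices. Then $s_{j_1}^2\le s_{j_0}^2+|u|^2/(\kappa\lambda^3)$, and

$$\Xi(\zeta)\le\sup_{t\in G_{j_1}|_S}\big(\langle\zeta,t-t_0\rangle-\lambda|t-t_0|^2\big).$$

The vector $\zeta$ is centered. Replacing it by $\zeta-\zeta'$, where $\zeta'$ is an independent copy, can only increase the expectation of this supremum. The coordinates of $\zeta-\zeta'$ are independent and symmetric, and $\mathbb E|\zeta-\zeta'|^2\le2|u|^2/\lambda$. Corollary 3.2 with $\theta=\lambda^2/4$, together with (5.1), gives

$$\mathbb E\Xi(\zeta)\le\frac\lambda2|u|^2+c_1(\lambda)\Big(s_{j_0}^2+\frac{|u|^2}{\kappa\lambda^3}\Big)\le\lambda|u|^2+c_1(\lambda)s_{j_0}^2,$$

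provided, again, that $\kappa$ is large enough.

Insert both estimates into (5.3), and use

$$|t_0-y|^2\le(1+\lambda)\,|f|_S-y|^2+(1+1/\lambda)\kappa_1^2s_{j_0}^2.$$

Averaging over $S$ and taking the infimum over $f\in F_r$, we arrive at

$$\frac1N\mathbb E|\hat t-y|^2\le(1+c\lambda)\mathcal A(F_r)+c\lambda\|h-f^*\|_\mu^2+c(\lambda)\frac{R(r)}N. \tag{5.5}$$

*Prediction at a new point.* Given $N-1$ observations and $x\in\Omega$, insert $x$ into the sample at a uniformly chosen position $i$. Set $\chi_i=0$, draw the other selectors as before and compute $\hat t$. No label is needed at $x$. Let $h'(x)$ be the average of $\hat t_i$ over the position and the selectors.

If $x$ is distributed according to $\mu$, then, given $i$, this is the experiment analyzed above conditioned on $\chi_i=0$. By Jensen's inequality,

$$\mathbb E\|h'-f^*\|_\mu^2\le\frac1N\sum_{i=1}^N\mathbb E\big((\hat t_i-y_i)^2\,\big|\,\chi_i=0\big)\le\frac{\mathbb E|\hat t-y|^2}{(1-\lambda)N}.$$

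The claim follows from (5.5) by taking $\lambda$ to be a small multiple of $\delta$. □

5.2. *Iteration.* We can now prove the upper bounds.

PROOF OF THEOREM B. It suffices to obtain the leading constant $1+3\delta$ for $\delta\le1/4$. Let $m=\max\{0,\lfloor\log_2n\rfloor-1\}$ and fix any $h_0\in F_1$. For $1\le i\le m$, obtain $h_i$ from $h_{i-1}$ by Proposition 5.1, with $N=2^i$ and a fresh batch of observations. Fewer than $2^{m+1}\le n$ observations are used when $m\geq1$. Set $\hat f=h_m$.

Fix $r$ and write $e_i=\mathbb E\|h_i-f^*\|_\mu^2$. By Lemma 2.3(b), $|h_0-f|^2\le4R(r)$ pointwise for every $f\in F_r$. Hence, with a common constant $c=c(\delta)$,

$$e_0\le(1+\delta)\mathcal A(F_r)+cR(r),\qquad e_i\le\delta e_{i-1}+(1+\delta)\mathcal A(F_r)+c2^{-i}R(r).$$

Since $\delta\le1/4$, induction gives

$$e_i\le(1+3\delta)\mathcal A(F_r)+2c\,2^{-i}R(r).$$

As $2^m\ge n/4$, this proves the first assertion.

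Suppose now that $|Y|\le\sigma$. Define $G_j$ and $R(r)$ with $M_n$ in place of $\rho_n$, and run the procedure of Proposition 5.1 once, with $h=0$ and $N=n+1$. Each $Z_i$ lies in $[-\sigma/\lambda,\sigma/\lambda]$. By Hoeffding's lemma, the whole noise vector $Z-y$ satisfies (5.4), so we may take $\xi=Z-y$ and $\zeta=0$. The bound on $W_n(G_j)$ and the condition $N\le n$ were used only to control $\zeta$, and (5.2) requires only $N\le2n$. Thus (5.5) holds without its second term, and the last step of the proof is unchanged. □

PROOF OF THEOREM A(i). Let $\sigma>0$. If $V(F,\sigma/\sqrt n)\ge1$, then $M_n(F,\sigma)\ge\sigma^2/n$, and we apply Theorem B with $F_r=F$.

Otherwise, $\Delta=\sup_{f,g\in F}\|f-g\|_\infty$ is at most $2\sigma/\sqrt n$. Since $V(F,\gamma)\ge1$ for $\gamma<\Delta/2$, we have $M_n(F,\sigma)\ge\Delta^2/4$. Any fixed $f_0\in F$ then suffices, because

$$\|f_0-f^*\|_\mu^2\le(1+\delta)\mathcal A(F)+(1+1/\delta)\Delta^2.$$

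Finally, let $\sigma=0$. We may assume that $0<W_n(F)<\infty$. Use the procedure for the noise level $\sqrt{W_n(F)/n}$ and apply Lemma 2.3(c). □

REMARK 5.2. For $1\le u\le n/64$, split the sample into $k=\lceil32u\rceil$ equal blocks, apply Theorem B to each and take the pointwise median of the outputs. Call a block good if its squared error is at most eight times its mean. With probability at least $1-e^{-u}$, three quarters of the blocks are good. On that event, at every point, at least $k/4$ good blocks err by as much as the median does. By Lemma 2.3(c), the squared error of the median is then at most

$$c\inf_{r\ge1}\Big(\mathcal A(F_r)+u\Big(\rho_n(F_r,\sigma)+\frac{\sigma^2}{n}\Big)\Big).$$

**6. Optimality of the regularization term.** The two terms of $\rho_n$ require separate constructions.

PROOF OF THEOREM A(ii). Suppose that $F$ $\frac12$-shatters a box with at most $n$ points, centers $a$ and half-widths $\gamma=(\gamma_i)$. Choose $t(\varepsilon)\in F|_S$ with $\mathbb E\sum_i(t_i-a_i-\varepsilon_i\gamma_i)^2<|\gamma|^2/2$. For $\beta_i=\mathbb E\varepsilon_it_i$, we then have

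$$|\beta-\gamma|\le|\gamma|/\sqrt2,\qquad\mathbb E|t-\mathbb Et|^2\le\mathbb E|t-a|^2\le3|\gamma|^2. \tag{6.1}$$

In particular, $|\beta|\ge|\gamma|/4$. Lemma 3.1, with $\Lambda=48$ and $\eta=1/(6L)$, produces an $\eta$-shattered box $Q$ with $w(Q)\ge c|\gamma|^2/L$. The point $x_0$ is not in $Q$, because the corresponding $\beta_i$ would vanish.

Give mass $1/(n+1)$ to each point of $Q$ and the remaining mass to $x_0$. Let $f^*$ be a uniformly chosen vertex of $Q$, extended by the common value at $x_0$, and let $Y=f^*(X)$. Each point of $Q$ is missed by the sample with probability at least $1/e$, and then its sign is independent of the data. Averaged over the vertex, the risk is therefore at least $w(Q)/(e(n+1))$, while $\mathcal A(F)$ is at most $\eta w(Q)/(n+1)$. Inequality (1.1) gives

$$\rho\ge\Big(\frac1e-\frac16\Big)\frac{w(Q)}{n+1}.$$

Taking the supremum over boxes, $\rho\ge cW_n(F)/(Ln)$.

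For the second term, let $\sigma>0$ and $1\le m\le V(F,\gamma)$, where $\gamma$ is now a number. Put $\gamma'=\min\{\gamma,\sigma\sqrt{m/n}\}$. By Lemma 2.3(a), there are $m$ points on which $F$ takes all of the values $(a_i+\varepsilon_i\gamma')_{i\le m}$. Let $\mu$ be uniform on these points and let the noise be Gaussian with variance $\sigma^2$. Changing one sign changes the law of the sample by a Kullback–Leibler divergence of $2n\gamma'^2/(m\sigma^2)\le2$. By Assouad's lemma ([27], Theorem 2.12), the risk is at least $c\gamma'^2$ for one of these targets. Since $\mathcal A(F)=0$, it follows that $\rho\ge cM_n(F,\sigma)$. □

PROOF OF COROLLARY C. The upper bound follows from the second part of Theorem B and from $M_n(F,2)\le4M_n(F,1)$. The additive term $\sigma^2/n$ is removed as in the proof of Theorem A(i). For the lower bound, repeat the last construction with $\sigma=1$, letting $Y\in\{-2,2\}$ have conditional mean $f^*(X)$. Both values have probability at least $1/4$, so the divergence between neighboring laws is at most $4n\gamma'^2/(3m)\le2$. □

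Let us finish with some consequences and examples.

*Rademacher averages.* For an arbitrary class $F$, set

$$\mathcal R_n(F)=\sup\Big\{\mathbb E\sup_{f\in F}\sum_{i=1}^n\varepsilon_iu_if(x_i):x_i\in\Omega,\ |u|\le1\Big\}.$$

This quantity does not change on passing to the convex hull. The first inequality in (6.1) gives $\langle\beta,\gamma\rangle\ge|\gamma|^2/4$, and so $W_n(\operatorname{conv}F)\le16\mathcal R_n^2(F)$. Similarly, $\gamma^2\min\{V(\operatorname{conv}F,\gamma),n\}\le\mathcal R_n^2(F)$. Hence Theorem A(i) holds for every class, convex or not, with the remainder

$$c(\delta)\Big(\frac{\mathcal R_n^2(F)}{n}+\frac{\sigma\mathcal R_n(F)}{\sqrt n}\Big).$$

This has the form of the optimistic rate of [25], without the logarithms. The result of [25] is of a different nature, as it concerns empirical minimization and has leading constant one.

*Kernel classes.* Let $B_H$ be the unit ball for a kernel with $K(x,x)\le1$. Assume that the eigenvalues of its integral operator satisfy $\lambda_i\le Ai^{-1/p}$ for every marginal, as is the case for Sobolev kernels on a cube. Then $\mathcal R_n(rB_H)\le r$.

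If $rB_H$ shatters $m$ points at scale $\gamma$, take the uniform measure on them. In the corresponding $L_2$ space, $rB_H$ is an ellipsoid with semiaxes $r\sqrt{\lambda_i}$ that contains a cube. Comparing volumes gives $\gamma\le c(A,p)rm^{-1/(2p)}$. Therefore,

$$\rho_n(rB_H,\sigma)\le c(A,p)\Big(\frac{r^2}{n}+\Big(\frac{\sigma^2r^{2p}}{n}\Big)^{1/(1+p)}\Big),$$

which is (1.2) with explicit dependence on the noise. No assumption on the eigenfunctions is needed.

*The parameter $W_n$ is needed.* On $\Omega=\{0,1,2,\dots\}$, consider the functions that vanish at $0$ and satisfy $\sum_if(i)^2\le1$, and those that vanish at $0$ and satisfy $|f(i)|\le i^{-1/2}$. Both classes have $V(F,\gamma)=\lfloor\gamma^{-2}\rfloor$ for every $\gamma$. However, $W_n\le16$ for the first and $W_n\ge\log n$ for the second. By Theorem A, their optimal noise-free remainders differ by an unbounded factor.

*The factor $1+\delta$ is needed.* Let $F$ consist of all functions bounded by $\gamma<1$ on an infinite set, so that $\rho_n(F,0)\le c\gamma^2$. Let $\mu$ be uniform on a very large finite set and let $f^*$ take random values $\pm1$. Then $\mathcal A(F)=(1-\gamma)^2$, while every procedure has average risk close to $1$ or larger. With $L=1$, the remainder is therefore at least of order $\gamma$. The same gap between leading constant one and estimation rates was found in [21].

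## APPENDIX: PROOFS

PROOF OF LEMMA 4.1. Let $K'$ be a translate of $P_IK$ and let $A=K'\cap\mathbb Z^I$. For $J\subset I$ and $t\in\mathbb Z^J$, consider the function

$$\phi_{J,t}(x)=\prod_{i\in J}\mathbf 1_{\{x_i>t_i\}},\qquad x\in A.$$

These functions span $\mathbb R^A$, because the indicator of a lattice point is a product of differences of threshold functions.

Suppose that the cell $t+[0,1]^J$ is not contained in $P_JK'$. By Lemma 2.3(a), some pattern of the inequalities $x_i\ge t_i+1$ and $x_i\le t_i$, $i\in J$, is not realized in $A$. The product of the corresponding indicators vanishes on $A$. Expanding it expresses $\phi_{J,t}$ as a linear combination of functions with fewer factors.

By induction on $|J|$, the space $\mathbb R^A$ is spanned by those $\phi_{J,t}$ whose cells are contained in $P_JK'$. For such a cell, $|J|\le k$. For each $J$, there are at most $\operatorname{vol}(P_JK)$ such cells, since their interiors are disjoint. Hence

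$$|A|\le\sum_{J\subset I,\ |J|\le k}\operatorname{vol}(P_JK).$$

If the translation is chosen uniformly in $[0,1]^I$, the expectation of $|A|$ is $\operatorname{vol}(P_IK)$, which completes the proof. □

The use of penalized least squares on nets in Section 5 goes back to [3, 13], and the localized treatment of the squared loss without $L_\infty$-bounds owes much to [15].
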